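\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\ILa}{\Tt_\Lambda}
\newcommand{\Dd}{{\cal D}}
\newcommand{\Cc}{{\cal C}}
\newcommand{\Kk}{{\cal K}}
\newcommand{\Uu}{{\cal U}}
\newcommand{\calS}{{\cal S}}
\newcommand{\diag}{\operatorname{diag}}

\newcommand{\proof}{{\noindent\bf Proof: }}
\newcommand{\qed}{\hfill$\blacksquare$\par\medbreak}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}

\title{A short proof of cubic deflation \\ for simple shift strategies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Shifted $QR$ steps compute an eigenvalue of a real symmetric tridiagonal
matrix by driving its last subdiagonal entry to zero.
Leite, Saldanha and Tomei proved that, for a large class of shift strategies
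and for spectra with no three terms in arithmetic progression,
orbits starting near deflation converge to diagonal matrices
and this entry decays cubically at all but a uniformly bounded number of steps.
We give a short, elementary proof.
Comparing the row lengths and the column lengths of the triangular factors
shows that their off-diagonal entries are square summable along an orbit,
uniformly in the initial condition.
This estimate replaces the coordinate systems, height functions
and integrability arguments of the earlier proofs.
It also gives the companion theorem for spectra
with no three consecutive terms in arithmetic progression.
\end{abstract}

\medbreak

{\noindent\bf MSC2010-class:} 65F15, 37N30.

\section{Introduction}

In this paper, we give a new proof of the results of
Leite, Saldanha and Tomei (\cite{LST})
on the rate of convergence of the shifted $QR$ iteration.
We begin with their setting.

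Let $\Tt$ be the space of real symmetric tridiagonal matrices
of order $n \ge 2$.
Fix $\Lambda = \diag(\lambda_1 < \cdots < \lambda_n)$,
let $\gamma$ be the least distance between two of its eigenvalues
and let $\ILa \subset \Tt$ consist of the matrices with this spectrum.
The set $\ILa$ is a compact smooth submanifold of $\Tt$
(\cite{Tomei}, \cite{LST1}).
Write $b_j(T) = (T)_{j+1,j}$ and $b(T) = b_{n-1}(T)$;
the matrix $T$ is \textit{unreduced} if no $b_j(T)$ vanishes.

Suppose that the first $n-1$ columns of $T - sI$ are linearly independent.
Gram-Schmidt then gives a unique factorization $T - sI = QR$
with $Q \in SO(n)$ and $R$ upper triangular
with diagonal entries $r_1, \ldots, r_{n-1} > 0$ and $r_n \in \RR$.
The (signed) \textit{step} with shift $s$ is
\[ F_s(T) = Q^\ast T Q = RQ + sI. \]

A \textit{simple shift strategy} is a function $\sigma: \ILa \to \RR$,
possibly discontinuous,
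which does not depend on the signs of the entries $b_j(T)$
and satisfies, for some $C_\sigma > 0$,
\begin{equation}
\label{eq:simple}
|\sigma(T) - \lambda_i| \le C_\sigma |b(T)|,
\qquad \lambda_i \textrm{ an eigenvalue nearest to } (T)_{n,n}.
\end{equation}
(The choice of $\lambda_i$ is implicit in \cite{LST}; see Section 2.)
The shifts of Rayleigh and Wilkinson are examples.
The iteration to be studied is $F_\sigma(T) = F_{\sigma(T)}(T)$.
The \textit{singular support} $\calS_\sigma \subset \ILa$
is the complement of the largest open set on which $\sigma$ is smooth.

The iteration aims at the \textit{deflation neighborhoods}
\begin{align*}
\Dd_{\Lambda,\epsilon} &= \{ T \in \ILa \;:\; |b(T)| \le \epsilon \}, \\
\Dd^i_{\Lambda,\epsilon} &=
\{ T \in \Dd_{\Lambda,\epsilon} \;:\; |(T)_{n,n} - \lambda_i| \le \epsilon \}.
\end{align*}
For $\epsilon < \gamma/2$, the first set is the disjoint union of the others.
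Throughout the paper, $\sigma$ is a simple shift strategy
and $\epsilon$ is any number with
\[ 0 < \epsilon \le \frac{\gamma}{6(1 + C_\sigma)}. \]

The first result, Theorem 2 in \cite{LST}, concerns a single step.

\begin{theo}
\label{theo:step}
The map $F_\sigma$ is defined on each $\Dd^i_{\Lambda,\epsilon}$
and takes this set into itself.
For $T \in \Dd_{\Lambda,\epsilon}$ we have
$|b(F_\sigma(T))| \le (3C_\sigma/\gamma)\, |b(T)|^2$.
If $\Kk \subset \Dd_{\Lambda,\epsilon}$ is compact
and does not meet $\calS_\sigma \cap \Dd_{\Lambda,0}$,
there is a constant $C_\Kk$ such that
$|b(F_\sigma(T))| \le C_\Kk |b(T)|^3$ for $T \in \Kk$.
\end{theo}

The real question is therefore how often an orbit
comes close to $\calS_\sigma$.
It may stay close forever: for Wilkinson's shift and spectrum $\{-1,0,1\}$
some orbits converge only quadratically (\cite{LST2}).
Call $\Lambda$ \textit{a.p.\ free}
if no three of its eigenvalues form an arithmetic progression.
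The main result is Theorem 3 in \cite{LST}.

\begin{theo}
\label{theo:main}
Assume that $\Lambda$ is a.p.\ free
and that $\calS_\sigma$ contains no diagonal matrix.
There are constants $C, K > 0$ such that:
\begin{enumerate}[(a)]
\item{$F_\sigma(\Dd_{\Lambda,\epsilon}) \subset \Dd_{\Lambda,\epsilon}$;}
\item{for every $T \in \Dd_{\Lambda,\epsilon}$,
the matrices $F_\sigma^k(T)$ converge to a diagonal matrix, and
$|b(F_\sigma^{k+1}(T))| \le C |b(F_\sigma^k(T))|^3$
for all but at most $K$ values of $k$.}
\end{enumerate}
\end{theo}

The proof gives a little more:
for a.p.\ free $\Lambda$, with no smoothness assumption on $\sigma$,
the sum $\sum_k \sum_j b_j(F_\sigma^k(T))^2$
is bounded by a constant depending only on $\Lambda$.

Progressions are harmless in the long run
unless their terms are consecutive eigenvalues.
This is Theorem 4 in \cite{LST},
where spectra having only nonconsecutive progressions
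are called \textit{weak a.p.}
For $n \ge 3$, let $\Cc_{\Lambda,0} \subset \ILa$
be defined by $b_{n-2}(T) = b_{n-1}(T) = 0$.

\begin{theo}
\label{theo:weak}
Assume that $n \ge 3$, that no three consecutive eigenvalues of $\Lambda$
form an arithmetic progression
and that $\calS_\sigma \cap \Cc_{\Lambda,0} = \emptyset$.
There is a constant $C$ such that,
for each unreduced $T \in \Dd_{\Lambda,\epsilon}$,
we have $|b(F_\sigma^{k+1}(T))| \le C |b(F_\sigma^k(T))|^3$
for all $k$ larger than some $K_T$.
\end{theo}

These are all the theorems on convergence rates in \cite{LST}.
Its Theorem 1, a topological statement about continuous iterations,
is independent of them and is not discussed here.

\smallskip

The proof of Theorem \ref{theo:main} in \cite{LST}
(and in its earlier version \cite{LST0})
uses the commutativity of steps to build tubular coordinates near deflation.
It then constructs a logarithmic height function,
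whose monotonicity requires generalized $QR$ steps
on full symmetric matrices and a min-max argument.
For Wilkinson's shift, the manuscript \cite{LST3}
uses bidiagonal coordinates and Toda flows.
Rates for particular shifts are also studied by Jiang (\cite{Jiang}),
by Cuer (\cite{Cuer}), who simplifies the classical proofs
with the Cauchy-Binet formula,
and by Aishima, Matsuo and Sugihara (\cite{AMS}).
To our knowledge, these three works do not address
general strategies or the uniform bound $K$.

Our argument rests on the identities
\[ (T - sI)^2 = R^\ast R, \qquad (F_s(T) - sI)^2 = R R^\ast. \]
The diagonals of these matrices list the squared lengths
of the columns and of the rows of $R$, respectively.
As $R$ is triangular, a step lowers a weighted trace of the square
by an explicit sum of squares.
The identities and this monotonicity are classical:
they underlie the convergence of Rutishauser's Cholesky $LR$ iteration
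(\cite{Rutishauser}; \cite{Wilkinson}, Chapter 8).
The plan of counting exceptional steps with a weighted trace,
and the use of the sign symmetry of $\sigma$ to gain one order,
come from \cite{LST3} and \cite{LST}.
What we add is that no exactly monotone function is needed.
The shifts converge geometrically,
so that changing the shift has a summable cost
and the classical computation applies uniformly to all orbits.
The a.p.\ free hypothesis enters only at the end,
to write $T$ as a polynomial in $(T - \lambda_i I)^2$.

\smallskip

Section 2 contains the basic facts about steps and strategies.
Theorem \ref{theo:step} is proved in Section 3.
In Section 4 we obtain the sum of squares estimate
and deduce Theorem \ref{theo:main}.
Theorem \ref{theo:weak} follows from the same estimate in Section 5.

\section{Shifted steps and simple strategies}

We write $\|\cdot\|$ for the Euclidean norm of a vector
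and for the Frobenius norm of a matrix.
Apart from the smoothness of $\ILa$,
which is already needed to define $\calS_\sigma$,
we quote only Weyl's inequality (see \cite{Parlett}).

\begin{fact}
\label{fact:weyl}
If two real symmetric matrices differ by a matrix of operator norm $\delta$,
their $j$-th smallest eigenvalues differ by at most $\delta$, for every $j$.
\end{fact}

Let $\tilde T$ be the leading block of $T$ of order $n-1$.
The matrices $T$ and $\tilde T \oplus ((T)_{n,n})$
differ by $|b(T)|$ in operator norm.
Thus $(T)_{n,n}$ lies within $|b(T)|$ of an eigenvalue of $T$,
which gives the partition of $\Dd_{\Lambda,\epsilon}$ stated above.
Also, for $T \in \Dd^i_{\Lambda,\epsilon}$,
each eigenvalue of $\tilde T$ lies within $\epsilon$
of some $\lambda_j$ with $j \ne i$.

The following formula is standard.

\begin{lemma}
\label{lemma:ratio}
If $T \in \ILa$ and $F_s(T)$ is defined, then $F_s(T) \in \ILa$ and
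\[ b_j(F_s(T)) = \frac{r_{j+1}}{r_j}\; b_j(T), \qquad 1 \le j \le n-1. \]
\end{lemma}

\proof
The matrix $T' = F_s(T)$ is symmetric, is similar to $T$
and satisfies $T'R = RT$.
Its first $n-1$ columns are therefore those of $RT$,
multiplied on the right by the inverse of the leading block of $R$
of order $n-1$, an upper triangular matrix.
Since $RT$ vanishes below the subdiagonal, so does $T'$; hence $T' \in \ILa$.
Now compare the $(j+1,j)$ entries of $T'R$ and $RT$.
\qed

In \cite{LST}, inequality (\ref{eq:simple}) is worded
as holding for some eigenvalue,
and it is used on $\Dd^i_{\Lambda,\epsilon}$ with the eigenvalue $\lambda_i$
(Section 3 and Proposition 5.1 there).
We have made this reading explicit.
It cannot be omitted: for the constant function $\sigma = \lambda_1$,
the step is undefined on $\Dd^2_{\Lambda,0}$.
Away from deflation, the choice of eigenvalue affects only $C_\sigma$.

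By Fact \ref{fact:weyl}, \textit{Rayleigh's shift} $(T)_{n,n}$
is a simple strategy with $C_\sigma = 1$; its singular support is empty.
\textit{Wilkinson's shift} is the eigenvalue of the trailing $2 \times 2$ block
nearest to $(T)_{n,n}$, the smaller one in case of a tie.
It lies within $|b(T)|$ of $(T)_{n,n}$ and is thus simple, with $C_\sigma = 2$.
It is smooth where $(T)_{n-1,n-1} \ne (T)_{n,n}$.
At diagonal matrices and on $\Cc_{\Lambda,0}$
these two entries are distinct eigenvalues,
so both shifts satisfy the smoothness hypotheses
of Theorems \ref{theo:main} and \ref{theo:weak}.

\section{One step near deflation}

A step multiplies $b$ by a factor no larger than a constant times
the error in the shift.

\begin{lemma}
\label{lemma:contract}
Let $T \in \Dd^i_{\Lambda,\epsilon}$ and $s = \sigma(T)$.
Then $T' = F_s(T)$ is defined and belongs to $\Dd^i_{\Lambda,\epsilon}$,
we have $r_j \ge \gamma/2$ for $j < n$, and
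\[ |b(T')| \le \frac{3}{\gamma}\, |s - \lambda_i|\, |b(T)|
\le \frac{1}{2}\, |b(T)|. \]
\end{lemma}

\proof
We have $|s - \lambda_i| \le C_\sigma \epsilon \le \gamma/6$.
By Section 2, the eigenvalues of $\tilde T$ are at distance
at least $\gamma/2$ from both $s$ and $\lambda_i$.
Hence $\|(T - sI)x\| \ge (\gamma/2)\|x\|$ whenever $x_n = 0$,
and the step is defined.
For $j < n$, the number $r_j$ is the distance
from the $j$-th column of $T - sI$ to the span of the previous ones.
It thus equals $\|(T - sI)x\|$ for some $x$ with $x_j = 1$ and $x_n = 0$,
so that $r_j \ge \gamma/2$.

Let $v = (y, v_n)$ be an eigenvector of $T$ for $\lambda_i$.
From $(\tilde T - \lambda_i I) y = - b(T)\, v_n\, e_{n-1}$
we get $\|y\| \le (2\epsilon/\gamma) |v_n| \le |v_n|$.
We may therefore take $v_n = 1$, and then $\|v\| \le \sqrt{2}$.
The last coordinate of $Rv$ is $r_n$, so
\[ |r_n| \le \|Rv\| = \|(T - sI)v\| \le \sqrt{2}\, |s - \lambda_i|. \]
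The bounds on $b(T')$ now follow from Lemma \ref{lemma:ratio}.
Finally, $(T')_{n,n} - s = r_n (Q)_{n,n}$ gives
$|(T')_{n,n} - \lambda_i| \le (1 + \sqrt{2})\gamma/6 < \gamma/2$.
The eigenvalue within $|b(T')|$ of $(T')_{n,n}$ is thus $\lambda_i$,
and $T' \in \Dd^i_{\Lambda,\epsilon}$.
\qed

Where the strategy is smooth, its error is of second order,
because it is even in $b$.

\begin{lemma}
\label{lemma:even}
If $\Kk \subset \Dd^i_{\Lambda,\epsilon}$ is compact
and does not meet $\calS_\sigma \cap \Dd_{\Lambda,0}$,
there is a constant $C$ such that
$|\sigma(T) - \lambda_i| \le C\, b(T)^2$ for $T \in \Kk$.
\end{lemma}

\proof
By compactness, it suffices to prove the estimate near each $S \in \Kk$.
If $b(S) \ne 0$, it follows from (\ref{eq:simple}).
Assume that $b(S) = 0$, so that $\sigma$ is smooth near $S$.

Let $\eta$ be the linear isometry of $\Tt$ which changes the sign of $b$,
that is, conjugation by $\diag(1, \ldots, 1, -1)$.
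It preserves $\ILa$ and fixes $S$.
It therefore commutes with the orthogonal projection $P$
onto the tangent space of $\ILa$ at $S$.
The map $T \mapsto x = P(T - S)$ is a chart,
taking a small $\eta$-invariant neighborhood
$\Uu \subset \Dd^i_{\Lambda,\epsilon}$ of $S$
onto a ball centered at the origin.
In this chart, $\sigma - \lambda_i$ is a function $f$
with bounded second derivatives, and $f(\eta x) = f(x)$.

The midpoint $m = (x + \eta x)/2$ is fixed by $\eta$.
It represents a matrix with $b = 0$, so $f(m) = 0$ by (\ref{eq:simple}).
By Taylor's formula at $m$, for $T \in \Uu$,
\[ 2|f(x)| = |f(x) - 2f(m) + f(\eta x)|
\le C \|x - \eta x\|^2 \le C \|T - \eta T\|^2 = 8C\, b(T)^2. \]
\qed

{\noindent\bf Proof of Theorem \ref{theo:step}:}
Lemma \ref{lemma:contract} gives invariance and,
together with (\ref{eq:simple}), the quadratic estimate.
For the cubic estimate, combine it with Lemma \ref{lemma:even},
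applied to each set $\Kk \cap \Dd^i_{\Lambda,\epsilon}$.
\qed

\section{Sums of squares and a.p.\ free spectra}

Take $T_0 \in \Dd^i_{\Lambda,\epsilon}$ and set
\[ T_k = F_\sigma^k(T_0), \qquad s_k = \sigma(T_k), \qquad
T_k - s_k I = Q_k R_k, \qquad M_k = (T_k - \lambda_i I)^2. \]
Split $R_k = D_k + N_k$ into its diagonal and strictly upper triangular parts.
The next result holds for every simple spectrum
and requires no smoothness of $\sigma$.

\begin{prop}
\label{prop:squares}
The sequences $(M_k)$ and $(D_k^2)$ converge to the same diagonal matrix, and
\[ \sum_{k \ge 0} \| M_k - D_k^2 \|^2 \le C_\Lambda \]
for a constant $C_\Lambda$ depending only on $\Lambda$.
\end{prop}

\proof
All constants implied by $O(\cdot)$ depend only on $\Lambda$.
By (\ref{eq:simple}) and Lemma \ref{lemma:contract},
$|s_k - \lambda_i| \le \gamma\, 2^{-k}$.
In particular, $\|R_k\| = \|T_k - s_k I\| = O(1)$.
Since $T_k - s_k I = Q_k R_k$ and $T_{k+1} - s_k I = R_k Q_k$ are symmetric,
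their squares are $R_k^\ast R_k$ and $R_k R_k^\ast$.
Therefore
\begin{equation}
\label{eq:squares}
M_k = R_k^\ast R_k + O(2^{-k}), \qquad
M_{k+1} = R_k R_k^\ast + O(2^{-k}).
\end{equation}
Subtract the $(j,j)$ entries:
\begin{equation}
\label{eq:rowcol}
(M_k)_{j,j} - (M_{k+1})_{j,j} =
\sum_{l < j} (R_k)_{l,j}^2 - \sum_{l > j} (R_k)_{j,l}^2 + O(2^{-k}).
\end{equation}
Multiply by $j$ and add over $j$.
With $h_k = \sum_j j\, (M_k)_{j,j}$, we obtain
\[ \|N_k\|^2 \le \sum_{l < j} (j - l)\, (R_k)_{l,j}^2
= h_k - h_{k+1} + O(2^{-k}). \]
The differences telescope and $h_k = O(1)$, so $\sum_k \|N_k\|^2 = O(1)$.

By (\ref{eq:squares}), $M_k - D_k^2 = O(\|N_k\| + 2^{-k})$.
This proves the stated bound and shows that $M_k - D_k^2 \to 0$.
By (\ref{eq:rowcol}), the increments of each diagonal entry of $M_k$
are $O(\|N_k\|^2 + 2^{-k})$, hence summable.
These entries therefore converge, while the others tend to zero.
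\qed

{\noindent\bf Proof of Theorem \ref{theo:main}:}
Item (a) is contained in Theorem \ref{theo:step}.
For (b), let $T = T_0 \in \Dd^i_{\Lambda,\epsilon}$.
As $\Lambda$ is a.p.\ free,
the $n$ numbers $(\lambda_j - \lambda_i)^2$ are distinct.
Choose a polynomial $p = p_i$ with
$p((\lambda_j - \lambda_i)^2) = \lambda_j$ for all $j$.
Then $T_k = p(M_k)$, which converges to a diagonal matrix
by Proposition \ref{prop:squares}.

Set $\beta(T) = \sum_j b_j(T)^2$.
The matrix $p(D_k^2)$ is diagonal,
and $p$ is Lipschitz on bounded sets of matrices.
By Proposition \ref{prop:squares} again,
\[ \sum_{k \ge 0} \beta(T_k) \le
\sum_{k \ge 0} \| p(M_k) - p(D_k^2) \|^2 \le C'_\Lambda, \]
where $C'_\Lambda$ depends only on $\Lambda$.
The function $\beta$ has no zeros in the compact set $\calS_\sigma$,
so for some $\delta > 0$ the compact set
$\Kk = \{ T \in \Dd_{\Lambda,\epsilon} : \beta(T) \le \delta \}$
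does not meet $\calS_\sigma$.
There are at most $K = C'_\Lambda/\delta$ indices $k$ with $T_k \notin \Kk$.
For all the others, Theorem \ref{theo:step} gives
$|b(T_{k+1})| \le C_\Kk |b(T_k)|^3$.
\qed

\section{Weak a.p.\ spectra}

For an arbitrary simple spectrum, $M_k$ need not determine $T_k$.
We use instead the familiar fact that the iteration
sorts the diagonal entries of the triangular factors.

\smallskip

{\noindent\bf Proof of Theorem \ref{theo:weak}:}
Let $T = T_0 \in \Dd^i_{\Lambda,\epsilon}$ be unreduced.
By Proposition \ref{prop:squares} and Lemma \ref{lemma:contract},
$(R_k)_{j,j}$ has a limit $d_j \ge \gamma/2$ for each $j < n$.
The diagonal matrix $\lim M_k$ has eigenvalues $(\lambda_l - \lambda_i)^2$,
so $d_1, \ldots, d_{n-1}$ are the numbers $|\lambda_l - \lambda_i|$, $l \ne i$,
in some order.

Let $j \le n-2$.
By Lemma \ref{lemma:ratio}, $b_j(T_k)$ is never zero and
\[ \lim_{k \to \infty} \frac{b_j(T_{k+1})}{b_j(T_k)} = \frac{d_{j+1}}{d_j}. \]
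Since $b_j$ is bounded on $\ILa$, we have $d_1 \ge \cdots \ge d_{n-1}$.
The least of the numbers $|\lambda_l - \lambda_i|$, $l \ne i$,
can occur twice only if $\lambda_{i-1}, \lambda_i, \lambda_{i+1}$
form an arithmetic progression.
Hence $d_{n-1} < d_{n-2}$ and $b_{n-2}(T_k) \to 0$.
Also $b_{n-1}(T_k) \to 0$, by Lemma \ref{lemma:contract}.

Since $\calS_\sigma$ is compact and disjoint from $\Cc_{\Lambda,0}$,
for some $\delta > 0$ it does not meet the compact set
$\Kk = \{ T \in \Dd_{\Lambda,\epsilon} :
b_{n-2}(T)^2 + b_{n-1}(T)^2 \le \delta \}$.
We have $T_k \in \Kk$ for all large $k$,
and Theorem \ref{theo:step} gives the result with $C = C_\Kk$.
\qed

\end{document}
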